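\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\av}{\langle h\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic systems with arbitrary singular space]{Sharp return to equilibrium for quadratic systems with arbitrary singular space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the semigroup generated by a quadratic operator whose symbol has a non-negative real part, with no assumption on the singular space. After normalization, the semigroup approaches in operator norm an explicit evolution of local equilibria, at a rate that is optimal including its polynomial factor. We also determine the spectrum of the generator. When the singular space is zero, we compute the distance to equilibrium exactly for large times. The results are applied to kinetic models with degenerate potentials.
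\end{abstract}

\keywords{Quadratic operators, singular space, return to equilibrium, spectrum, symplectic reduction}
\subjclass[2020]{35B40, 35P05, 47D06, 35Q84}
\maketitle

\section{Introduction}

Kinetic equations with harmonic forces lead to non-selfadjoint operators with quadratic symbols. The basic example is the Kramers-Fokker-Planck operator
\begin{equation}\label{kfp}
-\partial_v^2+\frac{v^2}{4}-\frac12+v\partial_x-ax\partial_v,\qquad (x,v)\in\rr^2 .
\end{equation}
For $a>0$, solutions converge exponentially fast to a Maxwellian. For $a=0$ there is no ground state and no spectral gap: the velocity relaxes quickly, while the position spreads by diffusion. We give a description of the long time behavior that covers both situations and, more generally, every equation
\begin{equation}\label{evol}
\partial_tu+q^w(x,D_x)u=0,\qquad u|_{t=0}\in L^2(\rr^n),
\end{equation}
where $q^w$ is the Weyl quantization of a complex quadratic form $q$ with $\re q\geq0$.

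The known results depend on a subspace $S$ of the phase space, the singular space of Hitrik and Pravda-Starov \cite{HPS}. These authors extended Sj\"ostrand's description of the spectrum \cite{Sj} to symbols that are elliptic on $S$. When $S$ is symplectic, they showed that the semigroup decays exponentially unless $\re q=0$, and they observed that this fails for general $S$. For $S=\{0\}$, Ottobre, Pavliotis and Pravda-Starov \cite{OPP} proved that the lowest eigenvalue $\mu_0$ is simple and that, with $\Pi_0$ its spectral projection and $\tau_0$ the spectral gap,
\begin{equation}\label{opp}
\|e^{-t(q^w-\mu_0)}-\Pi_0\|\leq C_\tau e^{-\tau t},\qquad 0\le\tau<\tau_0 .
\end{equation}
Aleman and Viola \cite[Theorem 1.4]{AV} then found the order of magnitude $t^{k-1}e^{-\tau_0t}$ of the left-hand side, where $k$ is the size of a Jordan block. Its exact value is known when $\Pi_0$ is orthogonal \cite{AV,ASS}, and Viola \cite{V2} computed the singular values of the semigroup itself.

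For arbitrary $S$, the short time theory is due to Alphonse and Bernier \cite{AB}. When $S$ is not symplectic, the results on spectra and long time asymptotics known to us concern particular operators, such as \eqref{kfp} with $a=0$ \cite{W} and Ornstein-Uhlenbeck operators \cite{M,FMPS}. Two difficulties appear in that case. The symbol is no longer a sum of forms in separate variables, and the natural replacement for $\Pi_0$ is unbounded. For instance, for \eqref{kfp} with $a=0$, the ground state projection at the spatial frequency $\xi$ has norm $e^{2\xi^2}$.

In this work we remove every assumption on $S$. We attach to $q$ a reduced form $q_0$ with zero singular space, whose semigroup has the same norm as that of $q$. Our main result, Theorem~\ref{th2}, extends \eqref{opp}, with the sharp rate, to all equations \eqref{evol}: the projection $\Pi_0$ is replaced by an effective evolution in fewer variables. In the original case $S=\{0\}$, Theorem~\ref{th3} replaces \eqref{opp} by an equality. Theorem~\ref{th4} describes the spectrum for every $S$. It implies that $S=\{0\}$ is also necessary for convergence in norm to a projection of finite rank.

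\section{Statements of the main results}

We first fix the notation. Let $q:\rr^{2n}\to\cc$ be a quadratic form with $\re q\geq0$. The maximal realization of $q^w$ on $L^2(\rr^n)$ generates a contraction semigroup, and its adjoint is $\overline q^w$ \cite[pp.~425--426]{H2}. The Hamilton map $F$ is defined by $q(Y;Y')=\sigma(Y,FY')$, where $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-x\cdot\xi'$, so that the Hamilton field is $H_q=2F$. The singular space is
$$S=\bigcap_{j\geq0}\operatorname{Ker}\big[\re F(\im F)^j\big]\cap\rr^{2n}.$$
We write $S^\sigma$ for its symplectic orthogonal and set $N=S\cap S^\sigma$. Thus $S$ is symplectic exactly when $N=\{0\}$.

Choose real linear symplectic coordinates
$$X=(x,\xi)\in\rr^{2m},\qquad (y,\eta)\in\rr^{2d},\qquad Z=(z,\zeta)\in\rr^{2n'},\qquad n=m+d+n',$$
in which $S=\{X=0,\ y=0\}$. Then $S^\sigma=\{y=0,\ Z=0\}$, and $N$ is the space of the variable $\eta$. The change of coordinates is implemented by a unitary metaplectic operator, which we omit. Since $(\re F)S=0$ and $(\im F)S\subset S$, the form $\re q$ depends only on $(X,y)$, and $q(S;S^\sigma)=0$. Therefore
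\begin{equation}\label{nf}
q=q_1(X,y)+ib(y,\eta,Z),\qquad b=By\cdot\eta+p(Z)+p_1(y,Z),
\end{equation}
where $B$ is a real matrix, $p$ is a real quadratic form and $p_1$ is a real bilinear form. The \emph{reduced form}
$$q_0(X)=q_1(X,0)$$
is the form induced by $q$ on $S^\sigma/N$. We check in Section~\ref{prelim} that its singular space is zero.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of the Hamilton map $F_0$ of $q_0$ in the upper half-plane, repeated according to multiplicity. Set
$$\mu_0=-i\sum_j\lambda_j,\qquad \tau_0=2\min_j\im\lambda_j,\qquad Q=q^w-\mu_0,\qquad Q_0=q_0^w-\mu_0 .$$
Let $k$ be the largest size of a Jordan block of $F_0$ for an eigenvalue with imaginary part $\tau_0/2$, and put
$$\rho_j(t)=(1+t)^{j-1}e^{-\tau_0t}.$$
By \cite{HPS,OPP}, $\Spec Q_0=\{-2i\sum l_j\lambda_j: l\in\nn^m\}$, and the eigenvalue $0$ is simple. We denote its normalized Gaussian eigenfunction by $u_0$ and its spectral projection by $\Pi_0$. If $m=0$, we take $L^2(\rr^0)=\cc$, $\mu_0=0$, $Q_0=0$ and $\Pi_0=1$.

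\begin{theorem}\label{th1}
Let $\re q\geq0$ and $t>0$. The matrix $e^{-2it\overline F}e^{-2itF}$ has exactly $m$ eigenvalues $\kappa_1(t)\geq\dots\geq\kappa_m(t)$ in $(0,1)$, and
$$\|e^{-tq^w}\|=\|e^{-tq_0^w}\|=\prod_{j=1}^m\kappa_j(t)^{1/4}.$$
In particular, $e^{t\re\mu_0}\|e^{-tq^w}\|\to\|\Pi_0\|$ as $t\to+\infty$.
\end{theorem}

The product formula for $q_0$ is Viola's \cite{V2}, and norms of Gaussian operators were computed earlier by H\"ormander \cite{H1}. The point here is the reduction to $q_0$, which identifies the decay rate for every $S$. For $m\geq1$, we shall see that the second singular value of $e^{-tQ_0}$ is
\begin{equation}\label{s2}
s_2(t)=e^{t\re\mu_0}\kappa_1(t)^{1/2}\prod_{j=1}^m\kappa_j(t)^{1/4}.
\end{equation}

We next describe what replaces the equilibrium. A measurable family $(\psi_y)_{y\in\rr^d}$ of unit vectors of $L^2(\rr^m)$ defines an isometry
\begin{equation}\label{J}
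J:L^2(\rr^{d+n'})\to L^2(\rr^n),\qquad (Jg)(x,y,z)=g(y,z)\psi_y(x).
\end{equation}
The functions $Jg$ are our \emph{local equilibria}. A continuous function $h:\rr^d\to\cc$ with $\re h\geq0$ defines a contraction semigroup on $L^2(\rr^{d+n'})$, with generator $-H$, by
\begin{equation}\label{H}
e^{-tH}=e^{-itb^w}\exp\Big(-\int_0^th(e^{sB}y)\,ds\Big),\qquad H=h(y)+ib^w .
\end{equation}
Finally, let $\nu$ be the number of eigenvalues of $B$ with real part $\pm\tau_0$, counted with algebraic multiplicity.

\begin{theorem}\label{th2}
Let $\re q\geq0$ and $m\geq1$. There exist a continuous family $(\psi_y)$ of phase space translates of $u_0$, a continuous function $h$ with $\re h\geq0$ and $h(0)=0$, a bounded operator $W:L^2(\rr^n)\to L^2(\rr^{d+n'})$, and constants $T,c,C>0$ such that
\begin{equation}\label{main}
c\,t^{k-1}e^{-\tau_0t}\leq\big\|e^{-tQ}-Je^{-(t-T)H}W\big\|\leq C\,t^{k-1}e^{-\tau_0t},\qquad t\geq T .
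\end{equation}
Moreover:
\begin{itemize}
\item[(i)] No approximation by local equilibria does better. For every isometry $J$ of the form \eqref{J}, every bounded operator $R$ and every $t>0$,
$$\|e^{-tQ}-JR\|\geq s_2(t)\geq c\rho_k(t).$$
\item[(ii)] If $\nu=0$, the translation vector of $\psi_y$ can be taken linear in $y$, and $h$ can be taken to be a quadratic form. If $\nu>0$, such a choice is still possible with $k+\nu$ in place of $k$ in the upper bound.
\item[(iii)] If all eigenvalues of $B$ have real part $>-\tau_0$, then $e^{-tQ}J=Je^{-tH}$ for all $t\geq0$.
\end{itemize}
\end{theorem}

All these objects are given by explicit formulas in Section~\ref{pf2}. When $S$ is symplectic, the approximation in \eqref{main} is $\Pi_0\otimes e^{-itp^w}$, so for $S=\{0\}$ it is $\Pi_0$. When $B=0$, $h(y)$ is the critical value of the complex polynomial $X\mapsto q_1(X,y)$. The case $m=0$ needs no approximation, since $e^{-tq^w}$ is then itself of the form \eqref{H}, with $h=q_1$. Section~\ref{res} shows that a loss in (ii) does occur.

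In the setting of \cite{OPP}, the error can be computed exactly.

\begin{theorem}\label{th3}
Let $\re q\geq0$ and $S=\{0\}$. There exists $T\geq0$ such that
$$\|e^{-tQ}-\Pi_0\|=e^{t\re\mu_0}\kappa_1(t)^{1/2}\prod_{j=1}^n\kappa_j(t)^{1/4},\qquad t> T .$$
\end{theorem}

For these times, $\Pi_0$ is therefore a best rank-one approximation of $e^{-tQ}$, even when it is not orthogonal. In the non-orthogonal case one cannot take $T=0$. Indeed, as $t\to0$, the lower limit of the left-hand side is at least $\|1-\Pi_0\|>1$, while $s_2(t)\leq e^{t\re\mu_0}\to1$.

We turn to the spectrum. We call $q$ \emph{split} if the group $(e^{tB})_{t\in\rr}$ is bounded and $N$ has an $\im F$-invariant complement in $S$. The first condition is intrinsic, because $2\im F|_N=-B^T$. If $q$ is split, we take this complement as the space of the variable $Z$, which gives $p_1=0$. We then have $\nu=0$, and the quadratic form $h$ constructed for Theorem~\ref{th2} has an average
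$$\av(y)=\lim_{t\to+\infty}\frac1t\int_0^th(e^{sB}y)\,ds .$$
Let $\Gamma\subset\rr$ be the additive group generated by the imaginary parts of the eigenvalues of $B$.

\begin{theorem}\label{th4}
Let $\re q\geq0$. If $q$ is not split, then
$$\Spec q^w=\{\lambda\in\cc:\re\lambda\geq\re\mu_0\}.$$
If $q$ is split, then $\re\av$ is positive definite on $\rr^d$ and
$$\Spec q^w=\Spec q_0^w+\operatorname{cl}\big(\av(\rr^d)+i\Gamma+i\Spec p^w\big).$$
\end{theorem}

Here $\operatorname{cl}$ denotes the closure, and a set attached to an absent group of variables is read as $\{0\}$. The only term that we leave implicit is the spectrum of the selfadjoint quadratic operator $p^w$, which is absent when $S$ is isotropic.

\begin{corollary}\label{cor}
Let $\re q\geq0$.
\begin{itemize}
\item[(i)] $\|e^{-tq^w}\|$ decays exponentially if and only if $S^\sigma\not\subset S$. Otherwise it is identically $1$.
\item[(ii)] $\Spec Q$ avoids a strip $\{0<\re\lambda<\varepsilon\}$ if and only if $S$ is symplectic.
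\item[(iii)] $e^{-tQ}$ converges in norm as $t\to+\infty$ if and only if $S$ is symplectic and $q|_S=0$. The limit has finite rank if and only if $S=\{0\}$.
\end{itemize}
\end{corollary}

The proofs treat \eqref{evol} as a family of oscillators in $x$, driven by the trajectories $e^{tB}y$. We use the annihilation and creation structure of $q_0$ from \cite{Sj,V1,AV}. The factorization \eqref{fact} below is a time-dependent version of Viola's decomposition for shifted quadratic operators \cite{V2}. Invariance of the spectrum under imaginary translations is a familiar feature of evolution semigroups \cite{CL}. Related case distinctions on a drift matrix occur in \cite{M,FMPS} and, for Gaussian quantum Markov semigroups, in \cite{FL}, where superexponential decay of localized data is also used.

Section~\ref{proofs} contains the proofs, and Section~\ref{appl} the applications.

\section{Proofs of the main results}\label{proofs}

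The dot product is bilinear. We write $y(s)=e^{sB}y$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The constants $c,C>0$ do not depend on time or on the phase space variables.

\subsection{Coherent states}\label{prelim}
Along the Hamilton flow of $\im q$, the variables $(X,y)$ solve the closed system
\begin{equation}\label{flow}
\dot X=H_{\im q_1(\cdot,y)}(X),\qquad \dot y=By .
\end{equation}
The non-negative form $\re q$ vanishes exactly on the real kernel of $\re F$. The definition of $S$ therefore gives the following property:
\begin{equation}\label{obs}
\text{if $\re q_1$ vanishes along a solution of \eqref{flow} on $[0,t]$, $t>0$, then $X=0$, $y=0$.}
\end{equation}
Taking $y=0$ shows that $q_0$ has zero singular space.

By \cite[Proposition 2.1]{V1}, the sums $V^\pm$ of the generalized eigenspaces of $F_0$ for $\pm\im\lambda>0$ are a positive and a negative Lagrangian plane. In other words, $V^\pm=\{\xi=G_\pm x\}$ with $G_\pm$ symmetric and $\pm\im G_\pm>0$. Define vectors of linear forms
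$$a=\xi-G_+x,\qquad a^\dagger=G(\xi-G_-x),$$
where the invertible matrix $G$ is chosen so that their quantizations, denoted by the same letters, satisfy $[a_j,a_l^\dagger]=\delta_{jl}$. Both $a$ and $a^\dagger$ map $\rr^{2m}$ bijectively onto $\cc^m$. We let $X_\gamma$ be the real point with $a(X_\gamma)=\gamma$.

Since $q_0$ vanishes on $V^\pm$, we have $q_0=a^\dagger\cdot Ma$ for some matrix $M$. Hence, for suitable complex matrices $L$ and $L'$,
\begin{equation}\label{q1}
q_1^w(\cdot,y)=\tfrac12\operatorname{Tr}M+a^\dagger\cdot(Ma+Ly)+a\cdot L'y+q_1(0,y).
\end{equation}
Taking the commutator with $a$ gives
\begin{equation}\label{ham}
a\big(-iH_{q_1(\cdot,y)}(X)\big)=-Ma(X)-Ly .
\end{equation}
Thus $M$ is similar to $2iF_0|_{V^-}$, and so, by symplectic duality, to $-2iF_0|_{V^+}$. It follows that $\frac12\operatorname{Tr}M=\mu_0$ and $c\rho_k(t)\leq\|e^{-tM}\|\leq C\rho_k(t)$ for $t\geq0$.

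The ground state $u_0$ is a multiple of $e^{iG_+x\cdot x/2}$. Let $f_0$ be the multiple of $e^{-iG_-x\cdot x/2}$ with $\int f_0u_0=1$. It is annihilated by the transposes of the $a_j^\dagger$, and $\Pi_0u=(\int f_0u)u_0$. For $\gamma,\delta\in\cc^m$, let $e_\gamma$ and $f_\delta$ be the multiples of $e^{i\gamma\cdot x}u_0$ and $e^{-iG^{-1}\delta\cdot x}f_0$ such that $\int f_0e_\gamma=\int f_\delta u_0=1$. Then
\begin{equation}\label{coh}
ae_\gamma=\gamma e_\gamma,\qquad a^\dagger e_\gamma=\partial_\gamma e_\gamma,\qquad {}^ta^\dagger f_\delta=\delta f_\delta,\qquad \int f_\delta e_\gamma\,dx=e^{\delta\cdot\gamma}.
\end{equation}
For the second identity, note that $a_j^\dagger e_\gamma-\partial_{\gamma_j}e_\gamma$ is annihilated by $a-\gamma$, hence is a multiple of $e_\gamma$, and that its integral against $f_0$ vanishes. The last identity follows by differentiating in $\gamma$. The function $e_\gamma$ is a multiple of the phase space translate of $u_0$ by $X_\gamma$, and there are real quadratic forms $\Psi$, $\Psi'$ with
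$$\|e_\gamma\|=e^{\Psi(\gamma)},\qquad \|f_\delta\|=\|f_0\|e^{\Psi'(\delta)}.$$

For an operator $R$ on $L^2(\rr^m)$, set $\widehat R(\delta,\gamma)=\int f_\delta\,Re_\gamma\,dx$. This is an FBI-Bargmann transform, with quadratic phase, of the kernel of $R$. By the unitarity of such transforms \cite[Chapter 13]{Z}, the map $R\mapsto\widehat R$ is a bijection from the Hilbert-Schmidt operators onto the entire functions for which the following integral is finite, and
\begin{equation}\label{HS}
\|R\|_{HS}^2=C\iint|\widehat R(\delta,\gamma)|^2e^{-2\Psi(\gamma)-2\Psi'(\delta)}\,d\delta\,d\gamma .
\end{equation}
Since $\widehat\Pi_0=1$, the forms $\Psi$ and $\Psi'$ are positive definite.

By \eqref{q1} and \eqref{coh}, the function $u(s)=e^{-\phi(s)}e_{\alpha(s)}$ solves
\begin{equation}\label{forced}
\partial_su+\big(q_1^w(\cdot,y(s))-\mu_0\big)u=0,\qquad u(0)=e_\gamma,
\end{equation}
provided that
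\begin{equation}\label{ode}
\dot\alpha=-M\alpha-Ly(s),\qquad \dot\phi=q_1(0,y(s))+\alpha\cdot L'y(s),\qquad \alpha(0)=\gamma,\quad \phi(0)=0 .
\end{equation}
Because $u_0$ is even, the expectation of $q_1^w(\cdot,y)$ in the normalized state $e_\alpha/\|e_\alpha\|$ is $q_1(X_\alpha,y)+\mu_0$. Computing the derivative of $\log\|u(s)\|=\Psi(\alpha)-\re\phi$ in two ways, we obtain
\begin{equation}\label{energy}
\re\big(q_1(0,y)+\alpha\cdot L'y\big)+d\Psi(\alpha)[M\alpha+Ly]=\re q_1(X_\alpha,y)\geq0
\end{equation}
for all $\alpha\in\cc^m$ and $y\in\rr^d$. Introduce the real quadratic forms
\begin{align*}
\Theta_t(\gamma,y)&=\int_0^t\re q_1\big(X_{\alpha(s)},y(s)\big)\,ds=\Psi(\gamma)-\Psi(\alpha(t))+\re\phi(t),\\
\Omega_t(\delta,\gamma,y)&=\Psi(\gamma)+\Psi'(\delta)-\re\big(\delta\cdot\alpha(t)-\phi(t)\big).
\end{align*}

\begin{lemma}\label{gauss}
The forms $\Theta_t$ and $\Omega_t$ are positive definite for every $t>0$. For $t\geq1$,
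\begin{equation}\label{lower}
\Theta_t\geq c\Big(\sup_{0\le s\le t}\big(|\alpha(s)|^2+|y(s)|^2\big)+\int_0^t|y(s)|^2ds\Big),\qquad \Omega_t\geq c\big(|\delta|^2+\Theta_t\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Theta_t(\gamma,y)=0$, and put $X(s)=X_{\alpha(s)}$. The form $\re q_1$ vanishes with its differential at $(X(s),y(s))$ for $0\leq s\leq t$. By \eqref{ham} and \eqref{ode}, the real vectors $\dot X$ and $H_{\im q_1(\cdot,y)}(X)$ have the same image under $a$, so they are equal. Now \eqref{obs} gives $\gamma=0$ and $y=0$.

In particular, $\Theta_1\geq c\sup_{[0,1]}(|\alpha|^2+|y|^2)$. The system for $(\alpha,y)$ is autonomous, so the same bound holds on every interval of length one. Covering $[0,t]$ by such intervals, with overlap at most two, gives the first estimate.

Next, $\Omega_t=\Theta_t+\Xi(\delta,\alpha(t))$, where $\Xi(\delta,\alpha)=\Psi(\alpha)+\Psi'(\delta)-\re(\delta\cdot\alpha)$. By \eqref{coh} and the Cauchy-Schwarz inequality, the quadratic form $\Xi$ is bounded below, so it is non-negative. Also $\Xi\geq c|\delta|^2-C|\alpha|^2$. Hence $\Xi\geq\varepsilon(c|\delta|^2-C|\alpha|^2)$ for $0\leq\varepsilon\leq1$. Taking $\varepsilon$ small proves the assertions on $\Omega_t$.
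\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
By \eqref{HS} and Lemma~\ref{gauss}, for $t>0$ there is a Hilbert-Schmidt operator $U(t,y)$, continuous in $y$, such that
\begin{equation}\label{U}
U(t,y)e_\gamma=e^{-\phi(t)}e_{\alpha(t)},\qquad |\widehat{U(t,y)}(\delta,\gamma)|\,e^{-\Psi(\gamma)-\Psi'(\delta)}=e^{-\Omega_t(\delta,\gamma,y)}.
\end{equation}
By \eqref{forced}, $U(t,0)=e^{-tQ_0}$. Completing the square gives
$$\Omega_t(\delta,\gamma,y)=\Omega_t(\delta-\delta_y,\gamma-\gamma_y,0)+\omega_t(y),\qquad \omega_t(y)=\min_{\delta,\gamma}\Omega_t\geq0 .$$
Multiplying an operator $R$ on the left and on the right by unitary phase space translations shifts the function $|\widehat R|e^{-\Psi-\Psi'}$ by arbitrary vectors in $\delta$ and $\gamma$. Two entire functions with the same modulus differ by a constant phase. Consequently,
\begin{equation}\label{fact}
U(t,y)=e^{-\omega_t(y)}\,\mathcal T_{t,y}\,e^{-tQ_0}\,\mathcal T'_{t,y},
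\end{equation}
with $\mathcal T_{t,y}$ and $\mathcal T'_{t,y}$ unitary. Moreover $\omega_t(0)=0$, and \eqref{lower} gives
\begin{equation}\label{omega}
\omega_t(y)\geq c\int_0^t|y(s)|^2ds,\qquad t\geq1 .
\end{equation}

Let $U(t)$ be the bounded operator on $L^2(\rr^n)$ that acts by $U(t,y)$ in the variable $x$. We claim that
\begin{equation}\label{rep}
e^{-tQ}=e^{-itb^w}U(t).
\end{equation}
The metaplectic group $e^{-itb^w}$ acts in the variables $(y,z)$, and
\begin{equation}\label{egorov}
e^{itb^w}\varphi(y)e^{-itb^w}=\varphi(e^{tB}y)
\end{equation}
for multiplication operators $\varphi$. Take $u=g(y,z)e_\gamma(x)$ with $g\in C_0^\infty$. Then $e^{-itb^w}U(t)u$ is a smooth function of $t\geq0$ with values in $\mathscr S(\rr^n)$. By \eqref{forced} and \eqref{egorov}, it is annihilated by $\partial_t+Q$, so it equals $e^{-tQ}u$. These functions $u$ span a dense subspace, which proves \eqref{rep}. With \eqref{fact}, we obtain
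$$\|e^{-tQ}\|=\sup_ye^{-\omega_t(y)}\|e^{-tQ_0}\|=\|e^{-tQ_0}\|.$$
By \eqref{opp} applied to $q_0$, this tends to $\|\Pi_0\|$.

We now use the following result of Viola \cite[Theorem 1.3 and Section 3.1]{V2}. Suppose that $\mathbf K=e^{-2itF_0}$ strictly increases $i\sigma(\overline X,X)$ on $\cc^{2m}\setminus\{0\}$. Then the eigenvalues of $\overline{\mathbf K}^{-1}\mathbf K$ are $\kappa_j^{\pm1}$ with $\kappa_j\in(0,1)$, and
\begin{equation}\label{svd}
e^{-tq_0^w}=\mathcal V_1\exp\Big(\frac14\sum_{j=1}^m(\log\kappa_j)(x_j^2+D_{x_j}^2)\Big)\mathcal V_2
\end{equation}
with unitary metaplectic operators $\mathcal V_1,\mathcal V_2$. The hypothesis holds here. Indeed, the derivative of $i\sigma(\overline X,X)$ along $\dot X=-2iF_0X$ is $4(\re q_0)(\overline X;X)\geq0$. If it vanishes on an interval, then $\re F_0X=0$ there, so that $\dot X=2\im F_0X$ and $X$ lies in the complexified singular space of $q_0$, which is zero.

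Formula \eqref{svd} gives $\|e^{-tq_0^w}\|=\prod\kappa_j^{1/4}$. Finally, $F$ and $\overline F$ preserve the complexifications of $N\subset S^\sigma$, and $F$ induces $F_0$ on $S^\sigma/N$. The map $\re F$ vanishes on $N$ and takes its values in $S^\sigma$. Hence $e^{-2it\overline F}e^{-2itF}$ induces the identity on $N$ and on the quotient by $S^\sigma$, and its eigenvalues in $(0,1)$ are the $\kappa_j$. This proves Theorem~\ref{th1}.

Metaplectic operators commute with parity. So \eqref{svd} also shows that the number \eqref{s2} is both the second singular value of $e^{-tQ_0}$ and its norm on odd functions. Differentiating $e^{-tQ_0}e_\gamma=e_{e^{-tM}\gamma}$ at $\gamma=0$, we see that $e^{-tQ_0}$ maps the odd function $\gamma\cdot a^\dagger u_0$ to $(e^{-tM}\gamma)\cdot a^\dagger u_0$. Since $\gamma\mapsto\gamma\cdot a^\dagger u_0$ is injective,
\begin{equation}\label{s2low}
s_2(t)\geq c\|e^{-tM}\|\geq c'\rho_k(t).
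\end{equation}

\subsection{Proof of Theorem~\ref{th2}}\label{pf2}
We begin with (i). Let $\pi_y$ be the orthogonal projection onto $\cc\psi_y$. Since $(1-JJ^*)J=0$, formulas \eqref{rep}, \eqref{egorov} and \eqref{fact} give
\begin{align*}
\|e^{-tQ}-JR\|\geq\|(1-JJ^*)e^{-tQ}\|&=\operatorname*{ess\,sup}_y\|(1-\pi_{y(t)})U(t,y)\|\\
&\geq\operatorname*{ess\,sup}_ye^{-\omega_t(y)}s_2(t)=s_2(t).
\end{align*}
With \eqref{s2low}, this proves (i) and the lower bound in \eqref{main}. The upper bound takes three steps.

\medskip\noindent\emph{Step 1: the local equilibria.}
Write $y=y_-+y_0+y_+$ according to the spectral subspaces of $B$ for
$$\re\beta\leq-\tau_0,\qquad |\re\beta|<\tau_0,\qquad \re\beta\geq\tau_0 .$$
There is $\tau_1\in(0,\tau_0)$ such that $|y_0(s)|\leq Ce^{\tau_1|s|}|y_0|$ for all $s\in\rr$. We treat two choices of a function $\chi:\rr^d\to[0,1]$ at the same time:
\begin{itemize}
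\item[(a)] $\chi=0$;
\item[(b)] $\chi$ is continuous, compactly supported, and equal to $1$ on the unit ball.
\end{itemize}
Choice (a) gives statement (ii), and choice (b) removes the loss when $\nu>0$. Set $r_\pm(y)=(1-\chi(y_\pm))y_\pm$. Then
\begin{equation}\label{r}
|r_\pm|\leq|y_\pm|\ \text{ in both cases},\qquad |r_\pm|\leq|y_\pm|^2\ \text{ in case (b)}.
\end{equation}
Define
\begin{align*}
A(y)&=-\int_0^\infty e^{-sM}L\big(y(-s)-r_-(y(-s))\big)\,ds,\\
A'(y)&=\int_0^\infty e^{-sM^T}L'\big(y(s)-r_+(y(s))\big)\,ds .
\end{align*}
Since $y-r_\mp=y_0+y_\pm+\chi(y_\mp)y_\mp$, these integrals converge. They define continuous functions that vanish at $0$, and
\begin{equation}\label{AA}
A(y)=K(y_0+y_+)+O(1),\qquad A'(y)=K'(y_0+y_-)+O(1)
\end{equation}
for some matrices $K,K'$. The terms $O(1)$ vanish in case (a). Along a trajectory $y(s)$,
\begin{equation}\label{dA}
\dot A=-MA-L(y-r_-),\qquad \dot A'=M^TA'-L'(y-r_+).
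\end{equation}
We set
\begin{equation}\label{defh}
\psi_y=e^{-\Psi(A(y))}e_{A(y)},\qquad h(y)=q_1(0,y)+A(y)\cdot L'y+d\Psi(A(y))[MA(y)+Ly].
\end{equation}
By \eqref{energy}, $\re h(y)=\re q_1(X_{A(y)},y)\geq0$, and clearly $h(0)=0$. In case (a), $A$ is linear and $h$ is a quadratic form. If $B=0$, then $A=-M^{-1}Ly$, so $h(y)=q_1(0,y)-M^{-1}Ly\cdot L'y$ is the critical value of $q_1(\cdot,y)$.

\medskip\noindent\emph{Step 2: an identity for the phase.}
Let $(\alpha,\phi)$ solve \eqref{ode}, and put $v(s)=\alpha(s)-A(y(s))$. By \eqref{dA},
\begin{equation}\label{dv}
\dot v=-Mv-Lr_-,\qquad \frac{d}{ds}(v\cdot A')=-Lr_-\cdot A'-v\cdot L'(y-r_+).
\end{equation}
Also
$$h+\frac d{ds}\Psi(A)=q_1(0,y)+A\cdot L'y+d\Psi(A)[Lr_-].$$
Substituting these identities in $\dot\phi=q_1(0,y)+A\cdot L'y+v\cdot L'y$, we find
$$\dot\phi=h+\frac d{ds}\big(\Psi(A)-v\cdot A'\big)+v\cdot L'r_+-j_1-j_2,$$
where
$$j_1=Lr_-\cdot A'+d\Psi(A-Kr_+)[Lr_-],\qquad j_2=d\Psi(Kr_+)[Lr_-].$$
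By \eqref{AA}, $|j_1|\leq C|r_-|(1+|y_0|+|y_-|)$ and $|j_2|\leq C|r_-||r_+|$. Since $\tau_1<\tau_0$, the integral $\Lambda(y)=\int_0^\infty j_1(y(s))\,ds$ converges, and \eqref{r} gives
\begin{equation}\label{Lam}
|\Lambda(y)|\leq C|y_-|\langle y\rangle\ \text{ in both cases},\qquad |\Lambda(y)|\leq C|y_-|^2\langle y\rangle\ \text{ in case (b)}.
\end{equation}
Along a trajectory $\dot\Lambda=-j_1$, so
\begin{equation}\label{phase}
\phi(t)=\int_0^th\,ds+\Big[\Psi(A)-v\cdot A'+\Lambda\Big]_{s=0}^{s=t}+\int_0^t(v\cdot L'r_+-j_2)\,ds .
\end{equation}

Under the assumption of (iii), $r_-$, $j_2$ and $\Lambda$ vanish, and $v\equiv0$ when $\gamma=A(y)$. Then \eqref{phase} says that $U(t,y)\psi_y=e^{-\int_0^th(y(s))ds}\psi_{y(t)}$. By \eqref{rep} and \eqref{egorov}, this proves (iii).

In general, we compare $U(t,y)$ with the rank-one operator
$$E(t,y)u=e^{-\int_0^th(y(s))ds}\Big(\int\psi'_yu\,dx\Big)\psi_{y(t)},\qquad \psi'_y=e^{\Psi(A)+\Lambda+A\cdot A'}f_{-A'},$$
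where $A$, $A'$ and $\Lambda$ are evaluated at $y$. By \eqref{coh}, \eqref{U} and \eqref{phase}, we have $\widehat{U(t,y)}=e^{\varepsilon}\,\widehat{E(t,y)}$, with
\begin{equation}\label{eps}
\varepsilon=v(t)\cdot\big(\delta+A'(y(t))\big)-\Lambda(y(t))-\int_0^t(v\cdot L'r_+-j_2)\,ds .
\end{equation}

\medskip\noindent\emph{Step 3: the error.}
Let $\mathcal R=1+|\gamma|+|\delta|+|y|+|y(t)|$. Let $\nu_\pm$ be the number of eigenvalues of $B$ with real part $\pm\tau_0$, so that $\nu=\nu_++\nu_-$. For $0\leq s\leq t$,
$$|y_-(s)|\leq Cw_-(s)\mathcal R,\qquad |y_+(s)|\leq Cw_+(t-s)\mathcal R .$$
Here $w_\pm=\rho_{\nu_\pm}$ if $\nu_\pm\geq1$, and $w_\pm(s)=e^{-\tau_2s}$ for some $\tau_2>\tau_0$ if $\nu_\pm=0$. For $j\geq1$, and with $*$ the convolution on the half-line,
$$w_\pm+\rho_j*w_\pm\leq C\rho_{j+\nu_\pm},\qquad w_\pm^2+\rho_j*w_\pm^2\leq C\rho_j .$$
We have $|v(0)|\leq C\mathcal R$. Duhamel's formula in \eqref{dv} and the first bound in \eqref{r} give $|v(s)|\leq C\rho_{k+\nu_-}(s)\mathcal R$. Inserting this and \eqref{Lam} in \eqref{eps}, we obtain in both cases
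\begin{equation}\label{e1}
|\varepsilon|\leq C\big(\rho_{k+\nu_-}+w_-+\rho_{k+\nu_-}*w_++w_-*w_+\big)(t)\,\mathcal R^2\leq C\rho_{k+\nu}(t)\,\mathcal R^2 .
\end{equation}
In case (b), the second bounds in \eqref{r} and \eqref{Lam} give $|v(s)|\leq C\rho_k(s)\mathcal R^2$ and
\begin{equation}\label{e2}
|\varepsilon|\leq C\big(\rho_k+w_-^2+\rho_k*w_+^2+w_-^2*w_+^2\big)(t)\,\mathcal R^4\leq C\rho_k(t)\,\mathcal R^4 .
\end{equation}

By Lemma~\ref{gauss}, $e^{-\Omega_t}\leq Ce^{-2c_0\mathcal R^2}$ for $t\geq1$, with some $c_0>0$. By \eqref{e1}, we can fix $T\geq1$ such that $|\varepsilon|\leq c_0\mathcal R^2$ for $t\geq T$. For these times,
$$\big|\widehat{U(t,y)}-\widehat{E(t,y)}\big|e^{-\Psi-\Psi'}\leq|\varepsilon|e^{|\varepsilon|}e^{-\Omega_t}\leq C|\varepsilon|e^{-c_0\mathcal R^2}.$$
Together with \eqref{HS}, \eqref{e1} and \eqref{e2}, this yields
\begin{equation}\label{UE}
\sup_y\|U(t,y)-E(t,y)\|_{HS}\leq
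\begin{cases}C\rho_{k+\nu}(t)&\text{in case (a)},\\ C\rho_k(t)&\text{in case (b)}.\end{cases}
\end{equation}
In particular, $\|E(T,y)\|$ is bounded in $y$. The operator
$$Wu=e^{-iTb^w}\Big(e^{-\int_0^Th(y(s))ds}\int\psi'_y(x)u(x,y,z)\,dx\Big)$$
is therefore bounded. Let $E(t)$ act by $E(t,y)$ in the variable $x$. By \eqref{H} and \eqref{egorov}, $Je^{-(t-T)H}W=e^{-itb^w}E(t)$ for $t\geq T$. Comparison with \eqref{rep} shows that \eqref{UE} implies \eqref{main} and (ii). This proves Theorem~\ref{th2}.

\subsection{Proof of Theorem~\ref{th3}}
Here $Q=Q_0$. The operators $e^{-tQ}$ and $\Pi_0$ preserve the orthogonal subspaces of even and odd functions. On odd functions $\Pi_0=0$, so the norm of $e^{-tQ}-\Pi_0$ there is $s_2(t)$.

Let $P$ be the projection onto even functions. Since $e_\gamma(-x)=e_{-\gamma}(x)$, the operator $R=(e^{-tQ}-\Pi_0)P$ satisfies
$$\widehat R(\delta,\gamma)=\cosh(\delta\cdot e^{-tM}\gamma)-1 .$$
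The inequality $|\cosh\zeta-1|\leq|\zeta|^2e^{|\zeta|}$, the positivity of $\Psi$ and $\Psi'$, and \eqref{HS} give $\|R\|\leq C\rho_k(t)^2$ for large $t$. By \eqref{s2low}, this is smaller than $s_2(t)$ for large $t$. Hence $\|e^{-tQ}-\Pi_0\|=s_2(t)$ for these times, which proves Theorem~\ref{th3}.

\subsection{Proof of Theorem~\ref{th4}}
By Theorem~\ref{th1}, the semigroup $e^{-tQ}$ is bounded, so $\Spec Q\subset\{\re\lambda\geq0\}$. Also $\|e^{-tQ}\|=\|e^{-tQ_0}\|\geq1$.

\begin{lemma}\label{vert}
If $q$ is not split, then for each $\theta\in\rr$ there is a unitary operator $\mathcal G$ that commutes with $U(t)$ and with the functions of $y$, and satisfies $\mathcal Ge^{-itb^w}\mathcal G^{-1}=e^{i\theta t}e^{-itb^w}$ for all $t$.
\end{lemma}

\begin{proof}
The map $Y\mapsto\sigma(Y,\cdot)$ identifies the complexifications of $S$ and $N$ with the spaces of complex linear forms in $(y,Z)$ and in $y$. It carries $-2\im F$ to $H_b$.

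If $B$ has an eigenvalue $\beta$ with $\re\beta\neq0$, take a linear form $\ell_1(y)\neq0$ with $H_b\ell_1=\beta\ell_1$, and set $\vartheta=\log|\ell_1|/\re\beta$.

If all eigenvalues of $B$ are purely imaginary, we claim that there are $\beta\in\cc$ and linear forms $\ell_1(y)\neq0$ and $\ell_2(y,Z)$ with
$$H_b\ell_1=\beta\ell_1,\qquad H_b\ell_2=\beta\ell_2+\ell_1 .$$
Suppose not. Then $B$ is diagonalizable, so $e^{tB}$ is bounded. In each generalized eigenspace $\mathcal E_\beta$ of $H_b$ on the forms in $(y,Z)$, the subspace of forms in $y$ meets $(H_b-\beta)\mathcal E_\beta$ only at $0$. It therefore has a complement containing $(H_b-\beta)\mathcal E_\beta$, and such a complement is invariant. This gives a complex projection of $S$ onto $N$ that commutes with $\im F$. Its real part is again such a projection, so $q$ is split. This contradiction proves the claim, and we set $\vartheta=\re(\ell_2/\ell_1)$.

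In both cases $\vartheta\circ e^{tH_b}=\vartheta+t$ outside the invariant null set $\{\ell_1=0\}$, and $\vartheta(y,\cdot)$ is real and affine in $Z$. Let $\mathcal G$ act in the variable $z$ by $\exp(i\theta\,\vartheta(y,\cdot)^w)$. The operator $e^{-itb^w}$ is the unitary propagator in $z$ of $(p+p_1(y(s),\cdot))^w$, followed by the unitary change of variables $y\mapsto e^{-tB}y$. The exact Egorov theorem for each $y$ gives $e^{itb^w}\mathcal Ge^{-itb^w}=e^{i\theta t}\mathcal G$. The commutation properties are clear.
\end{proof}

\noindent\emph{Case 1: the group $e^{tB}$ is unbounded.}
Replacing $q$ by $\overline q$ changes $B$ into $-B$ and conjugates the spectrum. We may therefore assume that $e^{tB}$ is unbounded for $t\geq0$. By the Jordan normal form, there is a complex linear form $\ell\neq0$ such that $|y(t)|\geq t|\ell(y)|-C|y|$ for $t\geq0$. Let $u\in L^2(\rr^n)$ have its support in $y$ contained in a compact subset of $\{\ell\neq0\}$. Such functions are dense. By \eqref{fact}, \eqref{omega} and \eqref{rep}, $\|e^{-tQ}u\|\leq C_ue^{-c_ut^3}$. Hence
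$$\Phi(\lambda)=\int_0^\infty e^{t\lambda}e^{-tQ}u\,dt$$
is entire, is bounded on every left half-plane, and satisfies $(Q-\lambda)\Phi(\lambda)=u$.

Suppose that some $\lambda_0$ with $\re\lambda_0\geq0$ is in the resolvent set of $Q$. By Lemma~\ref{vert} and \eqref{rep}, $Q$ is unitarily equivalent to $Q-i\theta$ for every real $\theta$. So the resolvent exists on the line $\re\lambda=\re\lambda_0$ and has a constant norm $C_0$ there. By the Phragm\'en-Lindel\"of principle, $\|\Phi(\lambda)\|\leq C_0\|u\|$ to the left of this line. By density, $\|(Q-\lambda)^{-1}\|\leq C_0$ for $\re\lambda<0$.

On a Hilbert space, a uniform resolvent bound on this open half-plane implies exponential decay of the semigroup, by the Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN}. This contradicts $\|e^{-tQ}\|\geq1$. Thus $\Spec Q=\{\re\lambda\geq0\}$.

\medskip\noindent\emph{Case 2: the group $e^{tB}$ is bounded.}
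In Section~\ref{pf2} we now have $y_\pm=0$. The maps $A$ and $A'$ are linear, $v(t)=e^{-tM}v(0)$, and only the first two terms of \eqref{phase} remain, with $\Lambda=0$. If $m=0$, what follows holds with $A=A'=0$ and $h=q_1$.

Taking $\gamma=A(y)$ gives $\int_0^t\re h(y(s))\,ds=\Theta_t(A(y),y)$. By \eqref{lower}, $\re\av$ is positive definite. The operator $By\cdot\partial_y$ is diagonalizable on quadratic forms, with imaginary eigenvalues. Hence $\av$ is invariant under $e^{tB}$, and $h=\av+By\cdot\partial_yh_1$ for a quadratic form $h_1$. Define
$$\widetilde H=\av(y)+ib^w,\qquad \widetilde Q=Q_0\otimes1+1\otimes\widetilde H .$$
By \eqref{egorov}, $\av(y)$ commutes with $e^{-itb^w}$, so $\widetilde H$ is normal. We first show that $\Spec Q=\Spec\widetilde Q$.

The functions $e_v$, $v\in\cc^m$, are linearly independent. On their span we define a bijection by
$$\mathcal C(y)e_v=\exp\big(v\cdot A'(y)-h_1(y)-\Psi(A(y))\big)\,e_{A(y)+v}.$$
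By \eqref{phase}, $U(t,y)\mathcal C(y)=e^{-t\av(y)}\mathcal C(y(t))e^{-tQ_0}$ on this span. Let $\mathscr D$ be the dense space of finite sums of functions $g(y,z)e_{\gamma(y)}(x)$, where $g\in L^2$ has compact support in $y$ and $\gamma$ is continuous. It is invariant under $\mathcal C^{\pm1}$, $e^{-tQ}$ and $e^{-t\widetilde Q}$, and on it
\begin{equation}\label{inter}
e^{-tQ}\mathcal C=\mathcal Ce^{-t\widetilde Q}.
\end{equation}

The operator $\mathcal C$ is unbounded in general, but
$$R_1=\mathcal Ce^{-T\widetilde Q},\qquad R_2=e^{-T\widetilde Q}\mathcal C^{-1}$$
extend to bounded operators if $T$ is large. Indeed, up to the unitary factor $e^{-iTb^w}$, they act for each $y$ by operators $R$ with
$$\widehat R(\delta,\gamma)=\exp\Big(\delta\cdot e^{-TM}\gamma-T\av(y)+O\big(|y|(|y|+|\gamma|+|\delta|)\big)\Big),$$
where the implicit constant does not depend on $T$. Since $\Psi$, $\Psi'$ and $\re\av$ are positive definite and $e^{-TM}\to0$, formula \eqref{HS} bounds $\|R\|_{HS}$ uniformly in $y$ when $T$ is large.

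By \eqref{inter}, $R_1$ and $R_2$ intertwine the two semigroups, and $R_1R_2=e^{-2TQ}$, $R_2R_1=e^{-2T\widetilde Q}$. If $\lambda\notin\Spec\widetilde Q$, it follows that
$$\int_0^{2T}e^{t\lambda}e^{-tQ}\,dt+e^{2T\lambda}R_1(\widetilde Q-\lambda)^{-1}R_2$$
is a bounded two-sided inverse of $Q-\lambda$. The argument is symmetric in $Q$ and $\widetilde Q$, so the two spectra coincide.

By the spectral theorem, $\widetilde Q$ is a direct integral of the operators $Q_0+\mu$, $\mu\in\Spec\widetilde H$. The resolvent of $Q_0$ tends to zero at infinity in each left half-plane, by accretivity and the resolvent estimate of \cite[Section 3.2]{OPP}. It is therefore bounded on each closed subset of its resolvent set that lies in such a half-plane. This applies to $\lambda-\Spec\widetilde H$ whenever $\lambda\notin\Spec Q_0+\Spec\widetilde H$, and shows that $\lambda\notin\Spec\widetilde Q$. Conversely, tensor products of eigenvectors of $Q_0$ and approximate eigenvectors of $\widetilde H$ are approximate eigenvectors of $\widetilde Q$. Hence
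\begin{equation}\label{sum}
\Spec Q=\Spec Q_0+\Spec\widetilde H .
\end{equation}

Suppose that $q$ is not split. Then $d\geq1$, and the real parts of the points of $\Spec\widetilde H$ are dense in the spectrum $[0,+\infty)$ of $\re\av(y)$. By Lemma~\ref{vert}, the closed set $\Spec\widetilde H$ is invariant under imaginary translations. It is therefore the half-plane $\{\re\lambda\geq0\}$, and so is \eqref{sum}.

Suppose that $q$ is split. Since $p_1=0$ and $\operatorname{Tr}B=0$, $\widetilde H$ is the sum of the normal operators $\av(y)+By\cdot\partial_y$ and $ip^w$, which act in different variables. Its spectrum is the closure of the sum of their spectra. Choose a basis of complex linear forms $\ell_j(y)$ with $By\cdot\partial_y\ell_j=i\beta_j\ell_j$. The functions $e^{-\re\av}\prod\ell_j^{l_j}$, $l\in\nn^d$, span a dense subspace of $L^2(\rr^d)$. Hence $L^2(\rr^d)$ is the orthogonal sum of the eigenspaces $\mathcal H_\beta$ of $By\cdot\partial_y$ for the eigenvalues $i\beta$, $\beta\in\Gamma$.

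If $\beta=\sum l_j\beta_j$ with $l\in\mathbb Z^d$, multiplication by $\prod(\ell_j/|\ell_j|)^{l_j}$ maps $\mathcal H_0$ unitarily onto $\mathcal H_\beta$ and commutes with $\av$. The space $\mathcal H_0$ contains $\varphi(\av)$ for every compactly supported continuous $\varphi$, so multiplication by $\av$ has spectrum $\av(\rr^d)$ on it. The spectrum of $\av(y)+By\cdot\partial_y$ is thus $\operatorname{cl}(\av(\rr^d)+i\Gamma)$. With \eqref{sum}, this proves Theorem~\ref{th4}.

\subsection{Proof of Corollary~\ref{cor}}
We have $\re\mu_0>0$ exactly when $m\geq1$, that is, when $S^\sigma\not\subset S$. So (i) follows from Theorem~\ref{th1}.

By Theorem~\ref{th4}, the real parts of $\Spec Q$ fill $[0,+\infty)$ if $d\geq1$. If $d=0$, then $\Spec Q=\Spec Q_0+i\Spec p^w$. This gives (ii).

If $e^{-tQ}$ converges in norm, its limit is a projection commuting with the semigroup. On its range $Q$ vanishes, and on its kernel the semigroup decays exponentially. Thus $\Spec Q\subset\{0\}\cup\{\re\lambda\geq\varepsilon\}$ for some $\varepsilon>0$, which forces $d=0$ and $p=0$. Conversely, in that case $e^{-tQ}=e^{-tQ_0}\otimes1$ converges to $\Pi_0\otimes1$. This limit has finite rank exactly when $n'=0$, which gives (iii).

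\section{Some applications}\label{appl}

The three models of \cite[Section 4]{OPP} were studied there under a non-degeneracy condition on the potential, which ensures that $S=\{0\}$. We treat the excluded cases. In each of them $S$ is isotropic and $b=0$, so $\nu=0$ and $h$ is a critical value. In Sections 4.1--4.3 the variables are those of the models.

\subsection{The free Kramers-Fokker-Planck operator}
For \eqref{kfp} with $a=0$, we have $q=\eta^2+v^2/4+iv\xi$, and $S$ is the $x$-axis. The frequency $\xi$ plays the role of $y$. We find $q_0=\eta^2+v^2/4$, $\tau_0=k=1$ and $h=\xi^2$. Thus $H=-\partial_x^2$, and the error in \eqref{main} is exactly of order $e^{-t}$. The spectrum of \eqref{kfp} is $[0,+\infty)$, in agreement with \cite{W}.

\subsection{The generalized Langevin equation without confinement}
For the memory kernel $\sum_j\lambda_j^2e^{-\alpha_j|t|}$, with $\alpha_j>0$ and $\lambda_j\neq0$, the inverse temperature $\beta$ and the zero potential, the symbol of \cite[Section 4.2]{OPP} is
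$$q=iv\xi+i\sum_j\lambda_j(z_j\eta-v\zeta_j)+\sum_j\alpha_j\Big(\frac{\zeta_j^2}{\beta}+\frac{\beta z_j^2}4\Big).$$
If $z=\zeta=0$ along a trajectory of $H_{\im q}$, then $v=\eta=0$, and then $\xi=0$. So $S$ is again the $x$-axis. The critical point of $q$ in $(v,z,\eta,\zeta)$ is given by
$$\eta=0,\qquad z=0,\qquad \zeta_j=\frac{i\beta\lambda_jv}{2\alpha_j},\qquad \sum_j\lambda_j\zeta_j=\xi,$$
and the critical value is $iv\xi/2$. Therefore
$$H=-D\,\partial_x^2,\qquad D=\Big(\beta\sum_j\frac{\lambda_j^2}{\alpha_j}\Big)^{-1}.$$
The dynamics approaches, in operator norm and at the sharp rate \eqref{main}, the heat flow with Einstein's diffusion coefficient. The spectrum is $\Spec q_0^w+[0,+\infty)$.

\subsection{Degenerate chains of oscillators}
Consider the chain of two oscillators coupled to two heat baths in \cite[Section 4.3]{OPP}, under the assumptions made there on the temperatures, which may be different. Let $V$ be its quadratic potential. The case left out there is $\det(V''-I)=0$. The kernels computed in \cite{OPP} then intersect in the isotropic subspace on which the velocities and all dual variables vanish and $x=z\in\operatorname{Ker}(V''-I)$. The formulas given there show that $F$ vanishes on this subspace, so it equals $S$.

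Hence $d=\dim\operatorname{Ker}(V''-I)\in\{1,2\}$ and $b=0$. The variables $y$ of \eqref{nf} are the frequencies dual to the translations along $S$. By Theorems~\ref{th2} and \ref{th4}, the chain approaches at the rate \eqref{main} a constant coefficient diffusion in $d$ variables, whose symbol $h$ has a positive definite real part. The spectrum is $\Spec q_0^w+h(\rr^d)$.

\subsection{A resonant example}\label{res}
We return to the coordinates of \eqref{nf} and take
$$q=\tfrac12(\xi^2+x^2)+ixy-iy\eta .$$
Here $M=1$, $B=-1$, $L\neq0$ and $\tau_0=k=\nu=1$. The form $q$ is not split, so its spectrum is the half-plane $\{\re\lambda\geq1/2\}$.

For $\gamma=0$, \eqref{ode} gives $\alpha(t)=-Lte^{-t}y$, and $\Theta_t(0,y)$ stays bounded for $1\leq y\leq2$. Suppose that $\psi_y$ is a multiple of $e_{Ky}$ for a constant $K$. For large $t$, the angle between $\psi_{y(t)}$ and $e_{\alpha(t)}$ is comparable to $|\alpha(t)-Ky(t)|$, hence to $te^{-t}$. It follows that $\|(1-JJ^*)e^{-tQ}\|\geq cte^{-t}$. So no local equilibria depending linearly on $y$ reach the optimal rate $e^{-t}$, while those given by choice (b) of Section~\ref{pf2} do.

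\begin{thebibliography}{99}
\bibitem{AV} A.~Aleman, J.~Viola, \emph{On weak and strong solution operators for evolution equations coming from quadratic operators}, J. Spectr. Theory 8 (2018), 33--121.
\bibitem{AB} P.~Alphonse, J.~Bernier, \emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), 323--382.
\bibitem{ASS} A.~Arnold, C.~Schmeiser, B.~Signorello, \emph{Propagator norm and sharp decay estimates for Fokker-Planck equations with linear drift}, Commun. Math. Sci. 20 (2022).
\bibitem{CL} C.~Chicone, Y.~Latushkin, \emph{Evolution semigroups in dynamical systems and differential equations}, Amer. Math. Soc., 1999.
\bibitem{EN} K.-J.~Engel, R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.
\bibitem{FL} F.~Fagnola, Z.~Li, \emph{Trace-class spectra of irreducible Gaussian quantum Markov semigroups}, arXiv:2609.06957.
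\bibitem{FMPS} S.~Fornaro, G.~Metafune, D.~Pallara, R.~Schnaubelt, \emph{$L^p$-spectrum of degenerate hypoelliptic Ornstein-Uhlenbeck operators}, J. Funct. Anal. 280 (2021).
\bibitem{HPS} M.~Hitrik, K.~Pravda-Starov, \emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. 344 (2009), 801--846.
\bibitem{H1} L.~H\"ormander, \emph{$L^2$ estimates for Fourier integral operators with complex phase}, Ark. Mat. 21 (1983), 283--307.
\bibitem{H2} L.~H\"ormander, \emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. 219 (1995), 413--449.
\bibitem{M} G.~Metafune, \emph{$L^p$-spectrum of Ornstein-Uhlenbeck operators}, Ann. Scuola Norm. Sup. Pisa 30 (2001), 97--124.
\bibitem{OPP} M.~Ottobre, G.A.~Pavliotis, K.~Pravda-Starov, \emph{Exponential return to equilibrium for hypoelliptic quadratic systems}, J. Funct. Anal. 262 (2012), 4000--4039; arXiv:1106.2326.
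\bibitem{Sj} J.~Sj\"ostrand, \emph{Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. 12 (1974), 85--130.
\bibitem{V1} J.~Viola, \emph{Spectral projections and resolvent bounds for partially elliptic quadratic differential operators}, J. Pseudo-Differ. Oper. Appl. 4 (2013), 145--221; arXiv:1206.3767.
\bibitem{V2} J.~Viola, \emph{The elliptic evolution of non-self-adjoint degree-2 Hamiltonians}, arXiv:1701.00801.
\bibitem{W} X.P.~Wang, \emph{Large-time asymptotics of solutions to the Kramers-Fokker-Planck equation with a short-range potential}, Comm. Math. Phys. 336 (2015); arXiv:1403.0841.
\bibitem{Z} M.~Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
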